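\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\overline\partial}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The forbidden region around a persistent hole\\ for an analytic function with diffusing coefficients}
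\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the coefficients of
\[
f(z,t)=\sum_{n=0}^\infty a_n(t)\frac{z^n}{\sqrt{n!}}
\]
be independent complex Ornstein--Uhlenbeck processes, and condition $f$ to have no zeros in the disk $|z|\le R$ for a long time. We determine the limiting distribution of the zeros as $R\to\infty$. About $R^2$ of them gather at the boundary of the hole. Another $(e-1)R^2$ fill the annulus $R<|z|<e^{1/4}R$ with density $2|z|^2/(\pi R^2)$, and the annulus $e^{1/4}R<|z|<e^{1/2}R$ contains only $o(R^2)$. This differs from the law of Ghosh and Nishry for a hole at a single time, in which all $eR^2$ displaced zeros lie at the boundary. We also find the size of the Taylor coefficients under the conditioning. The main tools are H\"ormander's $\db$-method on the space of paths and a bound on Monge--Amp\`ere mass.
\end{abstract}

\section{Introduction}

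This paper describes the zeros of the time dependent planar Gaussian analytic function
\[
f(z,t)=\sum_{n=0}^\infty a_n(t)\frac{z^n}{\sqrt{n!}}
\]
when they are kept out of a large disk. The $a_n$ are independent stationary complex Ornstein--Uhlenbeck processes with $\E\,a_n(t)\overline{a_n(0)}=e^{-|t|/2}$. At each time the zeros form a translation invariant point process of intensity $1/\pi$. Dynamics of this kind were introduced by Peres and Vir\'ag \cite{PV}.

A hole at a single time is well understood. Sodin and Tsirelson \cite{ST} showed that the disk $|z|\le R$ is free of zeros with probability $\exp(-\Theta(R^4))$, and Nishry \cite{Ni} found the constant. Nazarov and Sodin asked what the zeros look like on this event. Ghosh and Nishry \cite{GN} proved that the rescaled zero counting measure converges to
\begin{equation}\label{static}
e\,m_\T+\tfrac1\pi\one_{\{|w|>e^{1/2}\}}\,dm,
\end{equation}
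where $m_\T$ is the uniform probability measure on the unit circle $\T$ and $m$ is area. So the hole is surrounded by a {\it forbidden region} $1<|w|<e^{1/2}$. Nishry and Wennman \cite{NW} treated other shapes of hole, and Du \cite{Du} treated other weights. The Ginibre ensemble has no forbidden region: the points expelled from the hole move to its boundary and the density elsewhere is unchanged \cite{JLM}.

A hole that persists in time is far less likely. Hough \cite{Hough} proved that the disk stays free of zeros throughout a long interval $[0,T]$ with probability between $\exp(-Te^{(1/2+o(1))R^2})$ and $\exp(-Te^{(1/3-o(1))R^2})$. We answer the question of Nazarov and Sodin for such a hole.

Let $\PP_T$ be the law of $f$ conditioned to have no zeros in $|z|\le R$ at any time $t\in[-T,T]$. As $T\to\infty$ it converges to the law $\PP_\infty$ of a stationary Markov process (Lemma \ref{ground}). As in \cite{Hough}, we let $T\to\infty$ first and then $R\to\infty$.

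\begin{theorem}\label{main}
Let
\begin{equation}\label{limit}
d\nu=dm_\T+\frac{2|w|^2}{\pi}\one_{\{1<|w|<e^{1/4}\}}\,dm+\frac1\pi\one_{\{|w|>e^{1/2}\}}\,dm .
\end{equation}
For every continuous $\varphi$ with compact support,
\[
\frac1{R^2}\sum_{z:\,f(z,0)=0}\varphi(z/R)\longrightarrow\int\varphi\,d\nu
\qquad\text{in $\PP_\infty$-probability as }R\to\infty .
\]
\end{theorem}

Both (\ref{static}) and (\ref{limit}) arise from the uniform measure by moving the mass in $|w|<e^{1/2}$ radially. For a hole at one time, the mass at radius $r$ goes to radius $1$. For a persistent hole it goes to radius $\max(1,\sqrt r)$.

Theorem \ref{main} follows from a description of the coefficients. Put $\sigma_n=R^n/\sqrt{n!}$ and write $a_n$ for $a_n(0)$.

\begin{theorem}\label{main2}
Fix $\epsilon>0$ and $C_0>1$. For large $R$,
\begin{equation}\label{upper}
\E_\infty|a_0|^2\le e^{(1/2+\epsilon)R^2},\qquad
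\E_\infty|a_n|^2\le\frac{e^{\epsilon R^2}}{1+\sigma_n}\quad\text{for all }n\ge1 .
\end{equation}
As $R\to\infty$, uniformly in $1\le n\le C_0R^2$,
\begin{equation}\label{lower}
\PP_\infty\Big(|a_0|^2\ge e^{(1/2-\epsilon)R^2}\Big)\to1,\qquad
\PP_\infty\Big(|a_n|^2\ge\frac{e^{-\epsilon R^2}}{1+\sigma_n}\Big)\to1 .
\end{equation}
The last statement also holds with $f(z,0)\sqrt{n!}/z^n$ in place of $a_n$, uniformly in $R\le|z|\le C_0R$.
\end{theorem}

Along the way we see that the correct constant in Hough's theorem is $1/2$.

The exponents can be guessed as follows. Holding $|a_0|$ near $A$ costs $A^2$ per unit time, and keeping the rest of the series below $A$ costs about $e^{R^2}/A^2$. This gives $A\approx e^{R^2/4}$. The $n$th term changes $f$ on the circle by a fraction $\sigma_n|a_n|/A$, so it should cost about $\sigma_n^2|a_n|^2$. An Ornstein--Uhlenbeck process in this potential has variance of order $1/(1+\sigma_n)$. There are two obstacles to a proof. Unless $n$ is close to $R^2$, this cost is an exponentially small part of the total, so it cannot be read off from leading order asymptotics of the hole probability. Also, the set of zero-free functions is not convex, so even the sign of the cost is unclear.

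We use the fact that this set is pseudoconvex. For the upper bound we represent $\E_T|a_n|^2$ by a solution of the $\db$-Neumann problem on the space of paths. This is H\"ormander's method \cite{Hor}, in the role that the Helffer--Sj\"ostrand representation \cite{HS} has for convex potentials. The use of circular symmetry with it goes back to Berndtsson \cite{Be} and Cordero-Erausquin \cite{CE}. The main step is to show that the constraint acts as a mass term, as two hard walls do for a random interface \cite{BEF}. For the lower bound we compare the coefficients with one another. The second difference in $n$ of the restoring force is bounded by a Monge--Amp\`ere mass in $\C^2$.

In section 2 we state some estimates for the conditioned process and deduce Theorem \ref{main} from Theorem \ref{main2}. Section 3 gives the representation of the variance. Sections 4 and 5 prove the upper and lower bounds in Theorem \ref{main2}. The estimates of section 2 are proved in section \ref{proofs}.

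\section{The conditioned process}

\subsection{Estimates for the ground state}

Set
\[
N=R^2,\qquad \sigma=e^{N/2},\qquad c_n=\sigma_na_n,\qquad F_t(w)=f(Rw,t)=\sum c_n(t)w^n ,
\]
so that $\sum\sigma_n^2=\sigma^2$. Let $\D$ be the open unit disk and $n_0=\lceil N\rceil$. The letters $C,c$ denote positive constants independent of $N$. We fix a small $\epsilon>0$ and write $x\lesssim y$ if $x\le e^{C\epsilon N}y$ for all large $N$, with $C$ absolute. Since $\epsilon$ is arbitrary, it is enough to prove Theorem \ref{main2} with $C\epsilon$ in place of $\epsilon$.

The unconditioned process has law $\PP$. It is reversible for the standard Gaussian measure $\gamma$ on sequences $(a_n)$, with Dirichlet form $\cE(\Phi)=\frac14\int|\nabla\Phi|^2d\gamma$. Integration by parts gives
\begin{equation}\label{osc}
\|a_n\Phi\|^2\le C\big(\cE(\Phi)+\|\Phi\|^2\big),
\end{equation}
where the norm is that of $L^2(\gamma)$. Let $\cS$ be the set of entire functions with no zeros in $\overline\D$, and let $e^{-tH}$ be the semigroup of the process killed on leaving $\cS$. The form of $H$ is the restriction of $\cE$ to a subspace $\cD\subset W^{1,2}(\gamma)$. Functions in $\cD$ vanish off $\cS$, and $\cD$ contains every function in $W^{1,2}(\gamma)$ supported where $\min_{\overline\D}|F|$ exceeds a positive constant. Let $\lambda$ be the bottom of the spectrum of $H$.

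We use the scales
\[
\Lambda=N^{1/4}\sigma\log^2N,\qquad A=\sqrt\Lambda\,\log N,\qquad d=\frac\sigma A,\qquad D=N^{1/10}A,\qquad s=\frac1{A^2\log^2N}.
\]
Up to powers of $N$, the numbers $A,d,D$ equal $\sigma^{1/2}$ and $s$ equals $1/\sigma$.

\begin{lemma}\label{ground}
For large $N$ we have $\lambda\le\Lambda$. The functions $e^{-t(H-\lambda)}\one_\cS$ converge in every $L^p(\gamma)$, $p<\infty$, to a positive multiple of an eigenfunction $\Psi\ge0$ with $\|\Psi\|=1$. Consequently, on every interval $[t_1,t_2]$, $\PP_T$ converges in total variation to
\begin{equation}\label{density}
d\PP_\infty=e^{\lambda(t_2-t_1)}\,\Psi(F_{t_1})\Psi(F_{t_2})\,\one\{F_t\in\cS\ \ \forall t\in[t_1,t_2]\}\,d\PP .
\end{equation}
Moreover, $\PP$-almost every path with no zeros in $\D$ during $[t_1,t_2]$ has none on $\T$ during $[t_1,t_2]$.
\end{lemma}

Divide $\T$ into $L=\lfloor N^{2/5}\rfloor$ equal arcs. For such an arc $J$, let $3J$ be the concentric arc three times as long. Let $\eta>0$ be a small constant depending on $\epsilon$, to be fixed in Lemma \ref{contact}. Call $F\in\cS$ {\it good} if
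\begin{itemize}
\item[(i)] $\sum|a_n|^2/(n+1)^2\le A^2$;
\item[(ii)] $|F|\ge d$ on $\overline\D$;
\item[(iii)] all but at most $\eta L$ of the arcs contain a point where $|F|\le D$.
\end{itemize}
The intervals $I_k=[ks,(k+1)s]$ will be called {\it windows}. Let $\cA_k$ be the event that $F_{ks}$ is good and
\begin{equation}\label{calm}
|F_t(w)-F_{ks}(w)|\le d/2\qquad\text{for all }t\in I_k,\ |w|\le1+2/N .
\end{equation}

\begin{lemma}\label{growth}
Let $N$ be large and $F$ good. Then $|F|\le d\exp(N^{0.71})$ on $|w|\le1+2/N$. For all but at most $\eta L$ arcs $J$, we have $|F|\le d\exp(N^{0.31})$ within distance $2/N$ of $3J$.
\end{lemma}

\begin{lemma}\label{windows}
As $N\to\infty$, $\PP_\infty(F_0\text{ is good})\to1$. For large $N$, the $\PP_\infty$-probability that $\cA_k$ fails for all $0\le k<N^2$ is at most $e^{-11N}$.
\end{lemma}

These lemmas are proved in section \ref{proofs}. They already give the statements about $a_0$ in Theorem \ref{main2}. Indeed $|a_0|\ge d$ with probability tending to one, and (\ref{osc}) gives $\E_\infty|a_0|^2\le C(\lambda+1)$. In particular $cd^2\le\lambda\le\Lambda$, so the decay rate of the hole probability is $\lambda=e^{(1/2+o(1))R^2}$.

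\subsection{Proof of Theorem \ref{main}}

Let $\psi(x)=\frac12(x-x\log x)$, so that $\log\sigma_n=N\psi(n/N)+O(\log(n+2))$. The size of $c_n$ given by Theorem \ref{main2} is $\sigma_n(1+\sigma_n)^{-1/2}$ for $n\ge1$. This leads to
\[
U(r)=\max\Big\{\tfrac14,\ \sup_{x>0}\big[\min\big(\psi(x),\tfrac12\psi(x)\big)+x\log r\big]\Big\}
=\begin{cases}1/4&r\le1,\\ r^4/4&1\le r\le e^{1/4},\\ e\log r&e^{1/4}\le r\le e^{1/2},\\ r^2/2&r\ge e^{1/2}.\end{cases}
\]
In the last three ranges the supremum is attained at $x=r^4$, $x=e$ and $x=r^2$ respectively.

Put $u_N=N^{-1}\log|F_0|$. By (\ref{upper}),
\[
\E_\infty\max_{|w|\le r}|F_0|\le\sum_n(\E_\infty|c_n|^2)^{1/2}r^n\le e^{N(U(r)+o(1))} .
\]
Hence $\max_{|w|\le r}u_N\le U(r)+o(1)$ in probability. For each fixed $w$ we also have $u_N(w)\ge U(|w|)-o(1)$ in probability. For $|w|\le1$ this follows from Lemma \ref{windows} and (ii). For $|w|>1$ it is the last statement of Theorem \ref{main2}, with $n=\lfloor xN\rfloor$ and $x$ the maximizer above.

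Every sequence $N\to\infty$ has a subsequence along which, in any coupling, these bounds hold almost surely for all rational $r$ and all $w$ in a countable dense set. The subharmonic functions $u_N$ are then precompact in $L^1_{\rm loc}$. Any subharmonic limit $u$ satisfies $u\le U(|\cdot|)$ everywhere and $u\ge U(|\cdot|)$ on the dense set. By upper semicontinuity $u=U(|\cdot|)$. Thus $u_N\to U(|\cdot|)$ in $L^1_{\rm loc}$ in probability, and the rescaled counting measure $\Delta u_N/2\pi$ converges vaguely to $\Delta U(|\cdot|)/2\pi$. The mass of this measure in $|w|<r$ is $rU'(r)$, which equals $0$, $r^4$, $e$ and $r^2$ in the four ranges. So the measure is $\nu$. \qed

\section{Representing the variance by a vector field}

Fix $T\ge2$. Let $\Omega$ be the open set of paths that stay in $\cS$ during $[-T,T]$, and let $\cH$ be the Cameron--Martin space of $F$ on that interval. Its elements are paths $X(t,w)=\sum X_j(t)w^j$, with
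\[
\|X\|_\cH^2=\sum_j\sigma_j^{-2}\Big(\int_{-T}^T\big(|X_j'|^2+\tfrac14|X_j|^2\big)dt+\tfrac12|X_j(-T)|^2+\tfrac12|X_j(T)|^2\Big).
\]
Note that $|X_j(t)|\le\sigma_j\|X\|_\cH$. We also use the weaker norm
\begin{equation}\label{weak}
|X|_*^2=\sum_je^{4j/N}\int_{-T}^T\big(|X_j|^2+s^2|X_j'|^2\big)\frac{dt}s .
\end{equation}
For $v\in\cH$, we write $\db_v$ for the derivative in $\bar\zeta$ along the lines $F+\zeta v$. It is taken in the sense of distributions on almost every line, inside $\Omega$.

\begin{lemma}\label{field}
Let $n\ge1$ and $Q=\E_T|c_n(0)|^2$. There is a measurable map $X:\Omega\to\cH$ with the following properties.
\begin{itemize}
\item[(a)] $\E_TX_n(0)=Q$ and $\E_T\|X\|_\cH^2\le Q$.
\item[(b)] If $v_1,\dots,v_k\in\cH$ are orthonormal for $|\cdot|_*$, then $\sum_j\E_T|\db_{v_j}X|_*^2\le Q$.
\item[(c)] Let $I$ be a window and $0<\delta<1/10$. Let $\cB$ be the event that, among the zeros of all $F_t$ with $t\in I$, exactly one pair $(t,w)$ minimizes $|w|$, and that this zero is simple with $|w|<e^{2\delta}$. Then
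\[
\E_T\Big[\Big|\frac{X(t,w)}{wF_t'(w)}\Big|^2;\ \cB\Big]\le C\delta^2Q .
\]
\end{itemize}
\end{lemma}

By (a), $Q\le\sigma_n\sqrt Q$. Therefore
\begin{equation}\label{one}
\E_\infty|a_n|^2\le1\qquad(n\ge1).
\end{equation}

We recall the two facts from several complex variables that the proof needs; see \cite{Hor} and \cite{St}. Let $G\subset\C^m$ be a smoothly bounded strictly pseudoconvex open set, and let $\phi$ be smooth on $\overline G$. Identify a vector field $X$ with the form $\sum X_jd\bar z_j$, and let $\db^*_\phi X=-\sum(\partial_jX_j-\phi_jX_j)$ be the adjoint of $\db$ in $L^2(e^{-\phi})$. First, if $g$ is smooth on $\overline G$ and orthogonal to the holomorphic functions, then $g=\db^*_\phi X$ for a $\db$-closed $X$ that is smooth on $\overline G$ and lies in the domain of $\db_\phi^*$. For smooth forms this domain does not depend on $\phi$. Second, every such $X$ satisfies the Kohn--Morrey--H\"ormander inequality
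\begin{equation}\label{KMH}
\int_G\Big(\sum_{j,k}\phi_{j\bar k}X_j\overline{X_k}+\sum_{j,k}|\db_kX_j|^2\Big)e^{-\phi}\le\int_G|\db^*_\phi X|^2e^{-\phi}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{field}]
Choose an orthonormal basis of $\cH$ in which each element is a function of $t$ times a power of $w$. Let $\Pi_m$ be the projection onto the span $\cH_m$ of the first $m$ elements. Almost surely $\Pi_mF\to F$ uniformly on $[-T,T]\times\{|w|\le2\}$.

The set $\Omega\cap\cH_m$ is pseudoconvex, because $\|F\|_\cH^2-\log\min_{t,\,|w|\le1}|F_t(w)|$ is a plurisubharmonic exhaustion. It is preserved by the maps $F\mapsto F(\omega\,\cdot)$ with $|\omega|\le1$. Take a smooth strictly plurisubharmonic exhaustion and average it over $|\omega|=1$. Let $G_m$ be a regular sublevel set that contains $\{\min|F|\ge1/m,\ \|F\|_\cH\le m\}$. By the maximum principle $G_m$ is preserved by all these maps. By the last statement of Lemma \ref{ground}, $\one_{G_m}(\Pi_mF)\to\one_\Omega(F)$ almost surely.

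Use coordinates on $\cH_m$ that are orthonormal for $|\cdot|_*$. Let $e^{-\phi}$ be the Gaussian density, normalized on $G_m$, so that $\phi=\|F\|_\cH^2+\text{const}$. If $\Theta$ is holomorphic on $G_m$, then $\omega^n\Theta(F(\omega\,\cdot))$ has mean zero on $|\omega|=1$. By rotation invariance, $g=\overline{c_n(0)}$ is orthogonal to the holomorphic functions. Write $g=\db^*_\phi X^m$ and $Q_m=\int|g|^2e^{-\phi}$. Pairing with $g$ gives $\int X^m_n(0)e^{-\phi}=Q_m$. Inequality (\ref{KMH}) gives the rest of (a), and (b), for $X^m$.

For (c) we add a bounded weight, a standard device due to Catlin (see \cite{St}). Let
\[
u(F)=-\log\min\{|w|:F_t(w)=0\text{ for some }t\in I\}.
\]
The function $\max(u,-3\delta)$ is continuous, negative and plurisubharmonic on $\Omega\cap\cH_m$. Let $\tilde u$ be a mollification of it, and put $Y=\frac14e^{\tilde u/\delta}$. Then $Y\le\frac14$ and $\sum Y_{j\bar k}X_j\overline{X_k}\ge4|\partial Y(X)|^2$. Apply (\ref{KMH}) with the weight $\phi+Y$, for which $\db^*_{\phi+Y}X^m=g+\partial Y(X^m)$. This gives $\int|\partial Y(X^m)|^2e^{-\phi-Y}\le Q_m$. Removing the mollification,
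\[
\int_{\{u>-2\delta\}}|\partial u(X^m)|^2e^{-\phi}\le C\delta^2Q_m .
\]
Almost everywhere on the set where all minimal zeros $(t,w)$ are simple, we have $\partial u(X)=X(t,w)/(2wF_t'(w))$. For almost every $F\in\cB$, these functionals at $\Pi_mF$ converge in norm to the one at $F$.

Finally $Q_m\to Q$, and the maps $(\one_{G_m}X^m)\circ\Pi_m$ are bounded in $L^2(\PP;\cH)$. Let $X$ be a weak limit point. On almost every line $F+\C v$, each compact subset of $\Omega$ is mapped into $G_m$ by $\Pi_m$ for large $m$, and $\Pi_mv\to v$. So the derivatives in (b) converge weakly too, and the three bounds pass to the limit by lower semicontinuity.
\end{proof}

\section{Upper bound for the coefficients}

\subsection{Proof of upper bound in Theorem \ref{main2}}

For $n>10N$ we have $\sigma_n\le1$, and (\ref{one}) suffices. Fix $1\le n\le10N$, and let $X$ and $Q$ be as in Lemma \ref{field}. Take $T$ so large that the bound of Lemma \ref{windows} holds under $\PP_T$, with $e^{-10N}$ in place of $e^{-11N}$, for every run of $\lceil N^2\rceil$ windows in $[0,2]$. We shall show that $Q\lesssim1+\sigma_n$. Together with $Q\le\sigma_n^2$, this gives (\ref{upper}) when $T\to\infty$.

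Let $\cP$ be the space of polynomials of degree at most $10N$, with the $\ell^2$ norm $|\cdot|$ on the coefficients. Let $X^\flat(t)\in\cP$ be the truncation of $X(t,\cdot)$. Put
\[
\rho=e^{-6\epsilon N},\qquad\delta=e^{-N},\qquad k_\beta(w)=e^{N(\bar\beta w-1)},
\]
and fix a $\rho$-net of $O(\rho^{-2})$ points $\beta$ in the disk $|\beta|\le1+1/N$. Fix a smooth function $h\ge0$ with compact support in $(0,1)$ and maximum $1$, and let $h_k(t)=h(t/s-k)$. Write $\|X\|_k^2$ for the part of $\|X\|_\cH^2$ given by the integral over $I_k$, and set
\[
q_k^2=\E_T\|X\|_k^2+\sum_\beta\E_T|\db_{h_kk_\beta}X|_*^2+\delta Q .
\]
For fixed $\beta$ the paths $h_kk_\beta$ have disjoint supports, and $|h_kk_\beta|_*\le C$. So Lemma \ref{field} gives
\begin{equation}\label{sumq}
\sum_{I_k\subset[0,2]}q_k^2\lesssim Q .
\end{equation}

The idea is that $X$ is tangent to the boundary of $\Omega$, so $X(t,w)$ vanishes when a zero touches $\T$ at $(t,w)$. Each window therefore lets us remove a small part of any linear functional of $X$, as in the randomized Kaczmarz method \cite{SV}. Let $\cO_k$ be the $\sigma$-field generated by the path outside the interior of $I_k$.

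\begin{claim}\label{claim}
There is a number $\kappa\in(0,\frac12]$ with $1/\kappa\lesssim1$ such that the following holds. Let $r$ be a square integrable random linear functional on $\cP$, determined by the path up to time $ks$. Then there is another one, $r'$, determined by the path up to time $(k+1)s$, with
\begin{align}
\E_T\big(|r'|^2\mid\cO_k\big)&\le\big(1-\kappa\,\PP_T(\cA_k\mid\cO_k)\big)|r|^2,\label{contract}\\
\big|\E_T\,r(X^\flat(ks))-\E_T\,r'(X^\flat((k+1)s))\big|&\lesssim\sigma^{1/2}\,(\E_T|r|^2)^{1/2}\,q_k .\label{cost}
\end{align}
\end{claim}

We first deduce the upper bound. Start at a time $ks\in[0,1]$ with the functional $r_0$ that picks out the $n$th coefficient. Apply the claim repeatedly to get $r_1,r_2,\dots$. Given the values of $F$ at all multiples of $s$, the windows are independent under $\PP_T$. Hence (\ref{contract}) gives
\[
\E_T|r_j|^2\le\E_T\prod_{i<j}\big(1-\kappa\one_{\cA_{k+i}}\big)\le1 .
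\]
Let $j_1=\lceil N^2\rceil\lceil10N/\kappa\rceil$, so that $j_1\lesssim1$. By the choice of $T$, we have $\E_T|r_{j_1}|^2\le e^{-9N}$. Write $\bar X(t)=\E_TX_n(t)$. Summing (\ref{cost}) and using $|X^\flat(t)|\le\sigma\|X\|_\cH$, we find
\[
|\bar X(ks)|\lesssim\sigma^{1/2}\sum_{j<j_1}q_{k+j}+e^{-N}\sqrt Q .
\]
Since $s\sigma\le1$, (\ref{sumq}) gives
\[
s\sum_{0\le ks\le1}|\bar X(ks)|^2\lesssim Q .
\]
By Lemma \ref{field}(a) we also have $\int|\bar X'|^2dt\le\sigma_n^2Q$. Put $t_n=1/(1+\sigma_n)$, which is at least $s$. Some $ks\le t_n$ has $|\bar X(ks)|^2\lesssim Q/t_n$. Therefore
\[
Q^2=|\bar X(0)|^2\lesssim Q/t_n+t_n\sigma_n^2Q\le2(1+\sigma_n)Q ,
\]
as required. \qed

\subsection{Points where a zero can touch the circle}

From now on we take $k=0$ and write $I$, $\cA$, $\cO$ and $h(t)$ for $I_0$, $\cA_0$, $\cO_0$ and $h_0(t)$. Other windows are treated in the same way. The next lemma shows that a small perturbation can create a zero at enough points of $\T$ to detect any polynomial in $\cP$.

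\begin{lemma}\label{contact}
Let $\eta$ be small enough in terms of $\epsilon$, and let $N$ be large. For each path in $\cA$ and each $P\in\cP$ there are $w_*\in\T$ and $\alpha\in\R$ such that $|P(w_*)|\ge e^{-\epsilon N}|P|$, and the function
\[
w\mapsto\max_{t\in I}\frac{h(t)\,|k_{e^{i\alpha}}(w)|}{|F_t(w)|}
\]
attains its maximum over $\T$ at $w_*$, with value at least $1/(4D)$.
\end{lemma}

\begin{proof}
Let $G(\theta)=\max_t\log(h(t)/|F_t(e^{i\theta})|)$. The logarithm of the function above is $G(\theta)+N\cos(\theta-\alpha)-N$, and $G\le\log(2/d)$. At least $(1-2\eta)L$ arcs $J$ contain a point $e^{i\theta_0}$ where $|F_0|\le D$ and also satisfy the second bound of Lemma \ref{growth}. Fix such an arc.

Let $\Gamma_J$ be the compact set of all maximizers as $\alpha$ ranges over $|\alpha-\theta_0|\le N^{-1/2}$. Evaluating at $\theta_0$ shows that each maximum is at least $1/(4D)$. Since $D/d\le N$, each maximizer satisfies $|\theta-\alpha|\le C\sqrt{\log N/N}$. In particular $\Gamma_J\subset3J$.

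We bound the length of $\Gamma_J$ by the Alexandrov--Bakelman--Pucci contact set argument. By Cauchy's estimates, the second derivatives of the functions $\log|F_t(e^{i\theta})|$ are bounded by $B=\exp(N^{1/3})$ on $3J$. So $G+B\theta^2/2$ is convex there. At a maximizer, $G$ is also touched from above by a function whose second derivative is at most $N$. Hence $G$ is differentiable at that point, with $G'(\theta)=N\sin(\theta-\alpha)$. The two one-sided bounds show that $G'$ is $B$-Lipschitz on $\Gamma_J$. Thus $\alpha$ is a $CB$-Lipschitz function on $\Gamma_J$, and it covers an interval of length $2N^{-1/2}$. It follows that $\Gamma_J$ has length at least $B^{-2}$.

Let $\Gamma$ be the union of the sets $\Gamma_J$. Consider the average of their normalized length measures, and its logarithmic energy. Pairs of arcs within distance $100/L$ contribute $O(L^{-1}\log B)=o(1)$. For the other pairs we may replace points by the centers of their arcs, with total error $O(L^{-1}\log L)$. If all arcs were present the resulting sum would be $o(1)$, and omitting $2\eta L$ arcs changes it by $O(\eta)$. So the logarithmic capacity of $\Gamma$ is at least $e^{-C\eta}$.

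Let $g_\Gamma$ be the Green function of $\Gamma$ with pole at infinity. Then $g_\Gamma-\log|w|$ is nonnegative and harmonic in $|w|>1$, and at most $C\eta$ at infinity. By Harnack's inequality $g_\Gamma\le C\sqrt\eta$ on $|w|=1+\sqrt\eta$. The Bernstein--Walsh inequality gives
\[
|P|\le\max_\T|P(w)|\le e^{C\sqrt\eta N}\max_\Gamma|P(w)| .
\]
Choose $\eta$ so that $C\sqrt\eta\le\epsilon$.
\end{proof}

\subsection{Proof of Claim \ref{claim}}

Let $|\cdot|_I$ be the norm (\ref{weak}) with the integral restricted to $I$. Functionals on paths are measured in the dual norm. On elements of $\cP$, viewed as constant paths, $|\cdot|_I$ is comparable to $|\cdot|$. Since $\sigma_j\le(eN/j)^{j/2}$,
\begin{equation}\label{freeze}
|X-X^\flat(0)|_I+|X^\flat(s)-X^\flat(0)|\le C\sigma\sqrt s\,\|X\|_0\le\sigma^{1/2}\|X\|_0 .
\end{equation}
Write $\tau=t/s$. For $|w|\le1+1/N$, the evaluation $\ev_{\tau,w}:X\mapsto X(t,w)$ is bounded and $\frac12$-H\"older in $(\tau,w)$, with constants at most $N^C$.

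Let $P\in\cP$ be the polynomial that represents $r$, so that $|P|=|r|$ and $r(P)=|r|^2$. If $r=0$ we take $r'=0$. In the first two steps we fix a path $F\in\cA$. All choices can be made measurably.

\medskip\noindent{\it Step 1: a piece of the boundary of $\Omega$.}
Take $w_*$ and $\alpha$ from Lemma \ref{contact}, and take $\beta$ in the net within $\rho$ of $e^{i\alpha}+w_*/N$. On $\T$,
\[
\log|k_\beta(w)|=\log|k_{e^{i\alpha}}(w)|+\Re(\bar w_*w)+O(N\rho).
\]
Choose $\zeta_*\in\C$ so that $\varphi_t(w)=-\zeta_*h(t)k_\beta(w)/F_t(w)$ has modulus at most $1$ on $I\times\overline\D$ and takes the value $1$ at some point of $I\times\T$. Then $cd\le|\zeta_*|\le CD$. Because of the term $\Re(\bar w_*w)$,
\begin{equation}\label{peak}
|w-w_*|^2\le C\big(1-|\varphi_t(w)|+N\rho\big)\qquad(t\in I,\ w\in\T).
\end{equation}
Put $K=\exp(N^{3/4})$. By Lemma \ref{growth} and (\ref{calm}), $F_t$ has no zeros in $|w|\le1+1/K$. On that disk $|\varphi_t'|\le K$ and $|\varphi_t''|\le K^2$. For $z\in\C^3$ with $|z|<\rho$ define
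\[
F^z_t(w)=F_t(w)+\zeta_*h(t)k_\beta(w)(1+z_1+z_2w+z_3\tau)=F_t(w)\big[1-\varphi_t(w)(1+z_1+z_2w+z_3\tau)\big].
\]
Since $|\varphi_t(0)|\le\frac12$, the Schwarz--Pick lemma gives
\begin{equation}\label{pick}
|\varphi_t(w)|\le1-(1-|w|)/3\qquad(w\in\D).
\end{equation}
So $F^z_t$ has no zeros in $|w|<1-C\rho$.

Let $w$ be a zero of $F^z_t$ with $|w|\le1+K\rho$. Then $|\varphi_t(w/|w|)|\ge1-CK^2\rho$, and (\ref{peak}) gives
\begin{equation}\label{near}
|w-w_*|\le\rho^{1/3}=e^{-2\epsilon N}.
\end{equation}
Apply Taylor's formula to $\log|\varphi_t|$ on the radial segment of length $K^{-3}$ that ends at $w/|w|$. Together with (\ref{pick}) it gives $\Re(w\varphi_t'/\varphi_t)\ge\frac14$ at $w$. Hence the zero is simple and depends holomorphically on $z$, with
\begin{equation}\label{grad}
\frac{\partial(-\log w)}{\partial(z_1,z_2,z_3)}=\frac{(1,w,\tau)}{\Delta},\qquad\Re\Delta\ge\tfrac15,\quad|\Delta|\le CK .
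\end{equation}
Here $\Delta=(1+z_1+z_2w+z_3\tau)\,w\varphi_t'/\varphi_t+z_2w$. The second derivatives in $z$ are at most $K^C$. In particular, a zero within $C\rho$ of $\T$ continues to the whole ball $|z|<\rho$, and these bounds hold along it.

Let $u(z)=\max(-\log|w|)$, the maximum being over all zeros of all $F^z_t$ with $t\in I$. We have $u(0)=0$ and $|u|\le C\rho$, and $u$ is the upper envelope of the branches just described. Write $z=(x,y)$, where $x=\Re z_1$, $y\in\R^5$ and $y_1=\Im z_1$. By (\ref{grad}), each branch increases in $x$ at rate at least $K^{-3}$. So for $-2\delta\le b\le-\delta$ and $|y|<\rho^2$, the level set $\{u=b\}$ is a graph $x=g_b(y)$ with $|g_b|\le K^C\rho^2$. At each point $g_b$ is touched from above by the level graph of a branch. Hence $g_b$ is Lipschitz and semiconcave, with constants $K^C$, and $\nabla g_b$ has total variation $\lesssim1$ on $|y|<3\rho^2/4$.

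Where $g_b$ is differentiable, $\nabla g_b$ determines the direction of the vector (\ref{grad}) for any minimal zero. So at such points the minimal zero is unique, and its position $(\tau,w)$ is a Lipschitz function of $\nabla g_b$ with constant $\lesssim1$. Let $e_b(y)$ be the functional $\ev_{\tau,w}$ at this zero. By the H\"older bound,
\begin{equation}\label{BV}
\int_{|y|<\rho^2/4}|e_b(y+y')-e_b(y)|^2\,dy\lesssim|y'|\qquad(|y'|\le\rho^2/2).
\end{equation}

\medskip\noindent{\it Step 2: Green's formula.}
Let $\theta$ be a smooth probability density supported in $|y|<\rho^2/4$. Let $\theta_1$ be a smooth function with $\theta_1(0)=1$ that vanishes beyond $\rho^2/4$. We take both to be rescalings of fixed functions. Let $\psi_\ell$ be a standard mollifier on $\R^5$ at scale $\ell$. On $\{u<b\}$ set
\[
V_b(x,y)=\theta(y)\,\theta_1(\ell)\,(e_b*\psi_{\ell+\delta})(y),\qquad\ell=g_b(y)-x ,
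\]
and set $V_b=0$ elsewhere. By (\ref{BV}),
\begin{equation}\label{logcost}
\int_{\{u<b\}}\big(|V_b|^2+|\nabla V_b|^2\big)\,dz\lesssim\int_0^1\frac{d\ell}{\ell+\delta}\lesssim1 .
\end{equation}
Regard $X(F^z)$ as a function of $z$, and write $\db_1=\partial/\partial\bar z_1$. If this function is smooth, Green's formula gives
\[
2\int_{\{u<b\}}\big[(\db_1V_b)(X)+V_b(\db_1X)\big]dz=\int\theta\,\nu_b\,(e_b*\psi_\delta)(X)\,dy,\qquad\nu_b=1-i\frac{\partial g_b}{\partial y_1},
\]
where $X$ is evaluated on the graph in the last integral.

Average over $b\in[-2\delta,-\delta]$. The right side becomes an integral over the layer $\cL=\{-2\delta<u<-\delta\}$, with weight $\mu(z)=\delta^{-1}\theta\,\nu_b\,\partial_xu$ and $b=u(z)$. Let $V$ be the average of $V_b$, and put
\[
\xi^F=\frac1\delta\int_{-2\delta}^{-\delta}2\,\one_{\{u<b\}}\,\db_1V_b\,db-\one_\cL\,\mu\,(e_u*\psi_\delta-e_u).
\]
We obtain
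\begin{equation}\label{green}
\int\xi^F(X)\,dz=-2\int V(\db_1X)\,dz+\int_\cL\mu\,e_u(X)\,dz .
\end{equation}
By (\ref{BV}) and (\ref{logcost}),
\begin{equation}\label{sizes}
\int|\xi^F|^2dz+\int|V|^2dz+\delta\int_\cL|\mu|^2dz\lesssim1 .
\end{equation}
All three kernels have compact support in $\{u<0\}$. By mollification, (\ref{green}) holds whenever $X$ and $\db_1X$ are locally square integrable there. So it holds for our $X$, for almost every $F$.

Now apply (\ref{green}) to the constant $X=P$. We have $\Re\int\theta\nu_b\,dy=1$ and $|\nu_b|\le K^C$. By (\ref{near}) and Lemma \ref{contact},
\[
\Big|\int\xi^F(P)\,dz\Big|\ge|P(w_*)|-K^Ce^{-2\epsilon N}|P|\ge\tfrac12e^{-\epsilon N}|r| .
\]
We multiply $\xi^F$, $V$ and $\mu$ by a common scalar so that
\begin{equation}\label{normal}
\int\xi^F(P)\,dz=|r|^2 .
\end{equation}
Then (\ref{green}) still holds, and (\ref{sizes}) holds with $|r|^2$ on the right.

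\medskip\noindent{\it Step 3: averaging over $F$.}
Given $\cO$, the path in $I$ is an Ornstein--Uhlenbeck bridge conditioned to stay in $\cS$. Let $\mathsf M$ be the measure $\one_\cA\,\PP_T(dF\mid\cO)\,dz$, restricted to $|z|<\rho$ and $u(z)<0$. We claim that
\begin{equation}\label{push}
\text{the image of $\mathsf M$ under $(F,z)\mapsto F^z$ is }\ \lesssim\PP_T(\,\cdot\mid\cO).
\end{equation}
The shift $v=F^z-F$ is a combination of $hk_\beta$, $hwk_\beta$ and $h\tau k_\beta$ with coefficients of size at most $CD$. Since $k_\beta$ is a multiple of the reproducing kernel,
\[
\langle F,hk_\beta\rangle_\cH=\sigma^{-2}\int_I(-h''+h/4)\,F_t(\beta)\,dt .
\]
The other two products have the same form, with $F_t'(\beta)/N$ in place of $F_t(\beta)$ or $h\tau$ in place of $h$. Use $\int h''=\int(h\tau)''=0$, (\ref{calm}) and Lemma \ref{growth}. On $\cA$ we get
\[
|\langle F,v\rangle_\cH|+\|v\|_\cH^2\le\frac{CD^2}{\sigma^2s}\le CN^{0.7}\log^{10}N .
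\]
So the Cameron--Martin density of the shift is $e^{o(N)}$. There are $O(\rho^{-2})$ values of $\beta$. For each of them, changing variables from $z$ to the coefficients of $v$ and integrating costs a factor $(CD/d)^6$. This proves (\ref{push}).

Let $\xi$ be the density, with respect to $\PP_T(\cdot\mid\cO)$, of the image of the vector measure $\xi^F(z)\,d\mathsf M$. It depends only on $r$ and the path in $I$. Put $p=\PP_T(\cA\mid\cO)$. By (\ref{normal}), (\ref{sizes}), (\ref{push}) and the Cauchy--Schwarz inequality,
\[
\E_T\big(\xi(P)\mid\cO\big)=p|r|^2,\qquad\E_T\big(|\xi|^2\mid\cO\big)\lesssim p|r|^2 .
\]
Let $\xi^\flat$ be the restriction of $\xi$ to $\cP$. Choose a deterministic $\kappa\le\frac12$ with $1/\kappa\lesssim1$ such that $\kappa\,\E_T(|\xi^\flat|^2\mid\cO)\le p|r|^2$, and define
\[
r'=r-\kappa\xi^\flat .
\]
Then $|r'|^2=|r|^2-2\kappa\Re\xi(P)+\kappa^2|\xi^\flat|^2$, which gives (\ref{contract}).

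To prove (\ref{cost}), write
\[
r(X^\flat(0))-r'(X^\flat(s))=\kappa\,\xi(X)-\kappa\,\xi\big(X-X^\flat(0)\big)+r'\big(X^\flat(0)-X^\flat(s)\big).
\]
The last two terms are bounded by (\ref{freeze}). For the first, integrate (\ref{green}) over $F\in\cA$ and use (\ref{sizes}) and (\ref{push}). We have $\db_1X=\bar\zeta_*\db_{hk_\beta}X$ with $|\zeta_*|\lesssim\sigma^{1/2}$. Almost everywhere on the layer, $F^z$ lies in the event $\cB$ of Lemma \ref{field}(c), and $|w(F^z_t)'(w)|\lesssim\sigma^{1/2}$ at the minimal zero. Therefore
\[
|\E_T\,\xi(X)|\lesssim\sigma^{1/2}(\E_T|r|^2)^{1/2}\Big[\Big(\sum_\beta\E_T|\db_{hk_\beta}X|_*^2\Big)^{1/2}+\delta^{-1/2}\cdot\delta\sqrt Q\Big].
\]
The bracket is at most $2q_0$, and the claim is proved. \qed

\section{Lower bound for the coefficients}

\subsection{Proof of lower bound in Theorem \ref{main2}}

Fix a smooth nonzero function $h_*$ with values in $[0,1]$ and support in $[-\frac16,\frac16]$. For $0<s'\le s$, let $h(t)=h_*((t-s/2)/s')$. For $n\ge1$ define
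\[
S_n=\sigma_n^{-2}\Big(\int\big(h'^2+\tfrac14h^2\big)dt-\E_\infty\Big|\int\big(-h''+\tfrac14h\big)a_n(t)\,dt\Big|^2\Big).
\]
For the unconditioned process this quantity would vanish. It measures the restoring force on $c_n$ at the time scale $s'$.

\begin{claim}\label{claim2}
Uniformly in $n\ge1$ and $s'\le s$, we have $|S_{n+2}-2S_{n+1}+S_n|\lesssim1/\sigma$.
\end{claim}

We first deduce the lower bound. Let $x=\Re a_n$, and let $\mu_n$ be the spectral measure of $H-\lambda$ for the vector $\sqrt2\,x\Psi$. The law $\PP_\infty$ is invariant under $F\mapsto iF$, so
\[
\Re\,\E_\infty\,a_n(t)\overline{a_n(0)}=\int e^{-E|t|}\,d\mu_n(E).
\]
We use two standard consequences of the equation $H\Psi=\lambda\Psi$. For real Lipschitz functions $G$ of the sequence $(a_j)$,
\begin{equation}\label{transform}
\|(H-\lambda)^{1/2}(G\Psi)\|^2=\tfrac14\E_\infty|\nabla G|^2 .
\end{equation}
Also $(H-\lambda)(x\Psi)=\frac12(x\Psi-\partial_x\Psi)$. In both identities unbounded multipliers are handled by truncation, since $\Psi\in L^4$. Together with (\ref{osc}) and (\ref{one}) they give
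\begin{equation}\label{moments}
\int d\mu_n\le1,\qquad\int E\,d\mu_n=\tfrac12,\qquad\int E^2d\mu_n\le C(\lambda+1)\lesssim\sigma .
\end{equation}

By Plancherel's formula and the middle identity in (\ref{moments}), $\sigma_n^2S_n=\int\Xi(E)\,d\mu_n(E)$, where
\[
\Xi(E)=2E\big(E^2-\tfrac14\big)\int|\hat h(\omega)|^2\,\frac{\omega^2+\frac14}{\omega^2+E^2}\,\frac{d\omega}{2\pi},
\]
extended to $E=0$ by continuity. By scaling,
\[
|\Xi(E)|\le Cs'\quad(E\le1),\qquad c\le\frac{\Xi(E)}{\min(s'E^3,\,E/s')}\le C\quad(E\ge1).
\]
In particular $\sigma_n^2|S_n|\lesssim\sigma$ by (\ref{moments}). For $n=n_0$ and $n=n_0+1$ we have $\sigma_n^2\ge c\sigma^2/\sqrt N$, so $|S_n|\lesssim1/\sigma$ for these two indices. Claim \ref{claim2} extends this bound to all $1\le n\le C_0N$. For all such $n$ and all $s'\le s$ we conclude that
\[
\int_{E\ge1}\min(s'E^3,\,E/s')\,d\mu_n\lesssim\frac{1+\sigma_n^2}{\sigma}.
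\]
Taking $s'=s$ gives $\int_{E\le1/s}E^3d\mu_n\lesssim1+\sigma_n^2$. By the Cauchy--Schwarz inequality and (\ref{moments}), $\int_{E\le1/s}E^2d\mu_n\lesssim1+\sigma_n$. Taking $s'=2^{-j}s$ and using $\sigma_n\le\sigma$ gives the same bound for the integral of $E^2$ over each dyadic block above $1/s$. So with $E_0=2^{N^2}$,
\begin{equation}\label{fisher}
\int_{E\le E_0}E^2d\mu_n\lesssim1+\sigma_n,\qquad\int_{E>E_0}E\,d\mu_n\lesssim\frac\sigma{E_0}.
\end{equation}

Let $Z$ be either $a_n$ or $F_0(w)/(\sigma_nw^n)$ with $1\le|w|\le C_0$. Then $\partial_xZ=1$ and $|\nabla Z|\le e^{O(N)}$. For $b>0$ let $G$ be $\Re Z$ truncated to $[-b,b]$. Polarizing (\ref{transform}) and splitting the spectrum at $E_0$,
\begin{align*}
\PP_\infty(|Z|<b)\le\E_\infty\partial_xG&=4\big\langle(H-\lambda)^{1/2}(x\Psi),(H-\lambda)^{1/2}(G\Psi)\big\rangle\\
&\lesssim b\sqrt{1+\sigma_n}+e^{O(N)}E_0^{-1/2}.
\end{align*}
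This tends to zero for $b=e^{-C\epsilon N}(1+\sigma_n)^{-1/2}$ with $C$ large enough. \qed

\subsection{Proof of Claim \ref{claim2}}

In this section $\E$ is the unconditioned expectation. Let $W=e^{\lambda s}\Psi(F_0)\Psi(F_s)$, and let $\chi$ be the indicator that the path stays in $\cS$ during $I=[0,s]$. Let $v_n=h(t)w^n$, and let $\partial_n$ be the holomorphic derivative in the direction $v_n$. By (\ref{density}),
\[
-S_n=\E\big[W\chi\,\big(|\langle F,v_n\rangle_\cH|^2-\|v_n\|_\cH^2\big)\big].
\]

We smooth $\chi$. Truncate $F_t$ at a large degree $m$, and let $t$ run over a finite subset of $I$. List the zeros of all these polynomials as $(t_j,w_j)$. For an integer $p$ put
\[
q_j=|w_j|^{-2p},\qquad Y=\sum_jq_j .
\]
Let $p\to\infty$, then $m\to\infty$, and then let the finite set increase to a dense one. By Hurwitz's theorem and Lemma \ref{ground}, $e^{-Y}\to\chi$ almost surely.

The function $Y$ is continuous and plurisubharmonic in the coefficients where the constant terms are nonzero. It is smooth off the discriminant, which $\partial\db Y$ does not charge. Locally off the discriminant it is a sum of squared moduli of holomorphic functions, so
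\begin{equation}\label{levi}
\partial\db\log(1+Y)\ge(1+Y)^{-2}\,\partial\db Y .
\end{equation}
The shifts $v_n$ leave $W$ unchanged. By Gaussian integration by parts, $-S_n$ is the limit of $\E[W\partial_n\db_ne^{-Y}]$.

Write $h_j=h(t_j)$ and $\alpha_j=1/(w_jF_{t_j}'(w_j))$, where $F$ now means the truncation. Then $\partial_n\log w_j=-h_j\alpha_jw_j^n$, and so
\[
\partial_n\db_ne^{-Y}=p^2e^{-Y}\Big(\Big|\sum_jq_jh_j\alpha_jw_j^n\Big|^2-\sum_jq_jh_j^2|\alpha_j|^2|w_j|^{2n}\Big).
\]
Taking the second difference in $n$ multiplies the $(j,k)$ term by $(1-w_j\bar w_k)^2$. Moreover
\[
|1-w_j\bar w_k|^2=|w_j-w_k|^2+(1-|w_j|^2)(1-|w_k|^2).
\]
Put $b_j=p\,q_jh_j|\alpha_j||w_j|^n$. For a function $\varphi\ge0$ on $\C$, let
\[
\Sigma(\varphi)=(1+Y)e^{-Y}\sum_jb_j^2\varphi(w_j)^2/q_j .
\]
By the Cauchy--Schwarz inequality, $e^{-Y}(\sum b_j\varphi(w_j))^2\le\Sigma(\varphi)$. So the second difference has modulus at most
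\begin{equation}\label{second}
e^{-Y}\sum_{j,k}b_jb_k|w_j-w_k|^2+2\,\Sigma\big(|1-|w|^2|\big).
\end{equation}

Fix a smooth function $g$ with $0\le g\le1$ and $|g'|\le C/s$, supported inside $I$ and equal to $1$ on its middle third. Decompose
\[
F=F^\perp+\zeta_1g(t)w^{n_0}+\zeta_2g(t)w^{n_0+1},
\]
where $\zeta_1,\zeta_2$ are independent complex Gaussians, independent of $F^\perp$. Their variances are $\sigma e^{o(N)}$, and $W$ depends only on $F^\perp$.

At each of the finitely many times, change variables from $\zeta_1$ to the zero $w$. The Jacobian cancels the factor $|F_t'(w)|^{-2}$ in $|\alpha_j|^2$. Since $(1+Y)e^{-Y}\le Ce^{-q_j/2}$, we get
\[
\E[W\Sigma(\varphi)]\le C'p^2\int_\C\varphi(w)^2\,|w|^{2n-2n_0-2}\,|w|^{-2p}\exp\big(-\tfrac12|w|^{-2p}\big)\,dm(w),
\]
where $C'$ does not depend on $p$. For $\varphi=|1-|w|^2|$ this is $O(1/p)$, so the second term of (\ref{second}) disappears in the limit. For $\varphi=(1+|w|)^2$ it is $O(p)$, and it is exponentially small in $p$ if $\varphi$ is also set to zero on a fixed annulus around $\T$. By the Cauchy--Schwarz inequality, we may therefore restrict the first term of (\ref{second}) to zeros with $\frac12\le|w_j|^m\le2$.

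For those zeros $|\alpha_j|\ge1/(2B)$, where $B=\sup_{t\in I}\sum_ll\,|c_l(t)|$. On the other hand, the Cauchy--Binet formula gives
\[
\det\big(\partial_\zeta\db_\zeta Y\big)=p^4\sum_{j<k}q_jq_k\,g(t_j)^2g(t_k)^2\,|\alpha_j\alpha_k|^2|w_jw_k|^{2n_0}|w_j-w_k|^2 .
\]
Since $h\le g^2$, the restricted first term of (\ref{second}) is at most
\[
CB^2p^{-2}e^{-Y}\det\big(\partial_\zeta\db_\zeta Y\big)\le CB^2p^{-2}\det\big(\partial_\zeta\db_\zeta\log(1+Y)\big),
\]
by (\ref{levi}).

A continuous plurisubharmonic function on $\C^2$ that is at most $\log^+|\zeta|+O(1)$ has total Monge--Amp\`ere mass bounded by an absolute constant \cite[Section 5.6]{Kl}. The numbers $1/w_j$ are roots of monic polynomials whose coefficients are affine in $\zeta$. So $\log(1+Y)\le2p\log^+|\zeta|+O(1)$, and hence
\[
p^{-2}\int_{\C^2}\det\big(\partial_\zeta\db_\zeta\log(1+Y)\big)\,d\zeta\le C
\]
for almost every $F^\perp$. This bound does not depend on $m$ or on the set of times.

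For fixed $F^\perp$, the function $B$ is $CN$-Lipschitz in $\zeta$. So $B^2$ times the density of $\zeta$ is everywhere $\lesssim\sigma^{-2}(\E(B^2\mid F^\perp)+\sigma)$. We have shown that
\[
|S_{n+2}-2S_{n+1}+S_n|\lesssim\sigma^{-2}\,\E[W(B^2+\sigma)] .
\]
Finally $\lambda s\le1$, so $W\le2(\Psi(F_0)^2+\Psi(F_s)^2)$. By reversibility it remains to bound $\E[\Psi(F_0)^2B^2]$. This is the second moment of $B$ for the unconditioned process started from $\Psi^2\gamma$. By Minkowski's inequality and (\ref{upper}), its square root is at most
\[
\sum_{l\ge1}l\Big((\E_\infty|c_l|^2)^{1/2}+C\sigma_l\sqrt s\Big)\lesssim\sigma^{1/2}.
\]
This proves the claim. \qed

\section{Proofs of the estimates for the ground state}\label{proofs}

We shall use repeatedly that a function of $F$ which is $1$-Lipschitz for the supremum norm on $\overline\D$ has gradient at most $\sigma$.

\begin{proof}[Proof of Lemma \ref{ground}]
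The weights $\sigma_n^2/\sigma^2$ form a Poisson law of mean $N$. The Cauchy--Schwarz inequality with weights $1+(n-N)^2/N$ gives $\sum\sigma_n\le CN^{1/4}\sigma$. Let $A_0^2=N^{1/4}\sigma\log^{3/2}N$. Let $\gamma'$ be the product Gaussian measure under which $a_0$ has mean $A_0$ and variance $1$, and $a_n$ has mean $0$ and variance $1/(1+\sigma_n)$ for $n\ge1$.

Under $\gamma'$, the variance of $F-a_0$ on $\T$ is at most $\sum\sigma_n$. A union bound over $N^C$ points and a first moment bound for $F'$ show that $\max_\T|F-a_0|=o(A_0)$ in probability. Let $\chi$ be a piecewise linear function of $|a_0|-\max_\T|F-a_0|$ that equals $0$ below $A_0/4$ and $1$ above $A_0/2$. Then $\Phi=\chi\,(d\gamma'/d\gamma)^{1/2}$ lies in $\cD$, its norm tends to $1$, and
\[
\cE(\Phi)\le C\Big(\frac{\sigma^2}{A_0^2}+A_0^2+\sum\sigma_n\Big)=o(\Lambda).
\]
So $\lambda\le\Lambda$.

The existence of $\Psi$ follows by an argument of Gross \cite{Gr}. Take unit vectors $\Phi_j\ge0$ in $\cD$ with $\cE(\Phi_j)\to\lambda$. Then $e^{-tH}\Phi_j-e^{-t\lambda}\Phi_j\to0$ in $L^2$. The killed semigroup is dominated by the Ornstein--Uhlenbeck semigroup, which is hypercontractive. So for large $t$ the functions $e^{-tH}\Phi_j$ are bounded in $L^4$, and hence their integrals are bounded below. A weak limit point is a nonzero nonnegative eigenfunction. Thus the projection of $\one_\cS$ onto the eigenspace is not zero. The spectral theorem gives convergence to this projection in $L^2$, and hypercontractivity gives convergence in $L^p$. Formula (\ref{density}) follows from the Markov property.

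For the last statement, suppose that a path has no zeros in $\D$ and that $F_t(w)=0$ for some $t$ and some $w\in\T$. Then $-F_t(\D)$ contains a sector with vertex at $0$. For $\zeta$ in that sector, the path $F+\zeta$ has a zero in $\D$. So the set of exceptional paths has no density points on any line $\{F+\zeta:\zeta\in\C\}$. Constants lie in the Cameron--Martin space, so this set is null.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
Let $F^\flat$ be the truncation of $F$ at degree $10N$. By (i) and the bound $\sigma_n\le(eN/n)^{n/2}$, we have $|F-F^\flat|\le1$ on $|w|\le1.1$. So $\Theta=\log(2|F^\flat|/d)$ is positive and harmonic in $\D$, with $\Theta(0)\le\log N$. It is subharmonic in $\C$. As $F^\flat$ has no zeros in $\overline\D$,
\[
\Theta(w)\le10N\log|w|+\Theta(1/\bar w)\qquad(|w|>1).
\]
Let $w$ lie within $2/N$ of $3J$, and average $\Theta$ over the disk of radius $N^{-0.7}$ about $w$. The Poisson formula on concentric circles gives
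\[
\Theta(w)\le CN^{0.3}+C\,\Theta\big((1-N^{-0.7})w/|w|\big).
\]
Let $b_J$ be $1-1/L$ times the center of $J$. By Harnack's inequality the right side is at most $CN^{0.3}(1+\Theta(b_J))$, and also $\sum_J\Theta(b_J)\le CL\log N$. So $\Theta(b_J)\le CL\log N$ for every arc, and $\Theta(b_J)\le\log^2N$ for all but $\eta L$ arcs. Both statements follow.
\end{proof}

The proof of Lemma \ref{windows} rests on the following inequality.

\begin{lemma}\label{hardy}
As $N\to\infty$, uniformly in $\Phi\in\cD$,
\[
\|\Phi\one_{\{F\text{ is not good}\}}\|^2\le o(1)\big(\cE(\Phi)/\Lambda+\|\Phi\|^2\big).
\]
\end{lemma}

\begin{proof}
The failure of (i) is covered by (\ref{osc}), since $A^2=\Lambda\log^2N$.

For the other two conditions we vary only the $M=\lfloor\sqrt N\rfloor$ coefficients with $n_0\le n<n_0+M$. For these, $\sigma_n^2$ is comparable to $\sigma^2/M$. Write this part of $F$ as $w^{n_0}P(w)$, and use as coordinates the values $v_j=P(\omega_j)$ at the $M$th roots of unity. Let $\hat\Phi$ be $\Phi$ times the square root of the density of $v$. Integrals of $\hat\Phi$ are taken with respect to Lebesgue measure in $v$ and $\gamma$ in the other coefficients. Integration by parts gives
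\begin{equation}\label{flat}
\int|\nabla_v\hat\Phi|^2\le C\sigma^{-2}\big(\cE(\Phi)+M\|\Phi\|^2\big).
\end{equation}

\smallskip\noindent{\it Condition} (ii).
Increasing $v_j$ by $\zeta$ adds $\zeta e_j(w)$ to $F$. The polynomial $e_j$ vanishes in $\D$ only at $0$, and $|e_j|\ge\frac12$ on the part of $\T$ closest to $\omega_j$. Consider a line $F+\zeta e_j$ with $F(0)\ne0$. On it $\hat\Phi$ vanishes on the set $O=\{-F(w)/e_j(w):0<|w|<1\}$, which is open, connected and unbounded. So every circle centered in $O$ meets $O$ in an arc. The Poincar\'e inequality on circles and a covering argument give
\[
\int_{\operatorname{dist}(\zeta,O)\le2d}|\hat\Phi|^2\,dm(\zeta)\le Cd^2\int|\nabla_\zeta\hat\Phi|^2\,dm(\zeta).
\]
If $|F+\zeta e_j|\le d$ somewhere on the part of $\T$ closest to $\omega_j$, then $\operatorname{dist}(\zeta,O)\le2d$. Summing over $j$ and using (\ref{flat}),
\begin{equation}\label{small}
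\|\Phi\one_{\{\min_\T|F|\le d\}}\|^2\le\frac{Cd^2}{\sigma^2}\big(\cE(\Phi)+M\|\Phi\|^2\big).
\end{equation}
This suffices because $d/\sigma=1/A$.

\smallskip\noindent{\it Condition} (iii).
Let $m_*(F)$ be the $\lceil\eta L\rceil$th largest of the numbers $\min_J|F|$, and let
\[
\cS'=\{F\in\cS:\ |a_0|\le2A,\ \min\nolimits_\T|F|\ge d/2,\ m_*(F)\ge D/2\}.
\]
Put $a=AN^{-\eta/60}$. Let $G=\sum v_je_j$, where now the $v_j$ are independent complex Gaussians of variance $a^2$. We show that
\begin{equation}\label{escape}
\PP(F+G\in\cS')\le2e^{-M}\qquad\text{for every }F\in\cS' .
\end{equation}

The bound $\|G\|_{L^2(m_\T)}\le2a$ fails with probability at most $e^{-M}$. Suppose it holds and $F+G\in\cS'$. Put $\ell=\log|1+G/F|$ on $\T$. The functions $\log(2|F|/d)$ and $\log(2|F+G|/d)$ are nonnegative and have mean at most $\log N$. So $\|\ell\|_1\le2\log N$. Let $\Gamma$ be a union of $\lceil\eta L\rceil$ arcs on which $|F|\ge D/2$. Considering the cases $|G|\le|F|/2$ and $|G|>|F|/2$ separately, we see that $|\ell|\le C|G|D^{-1}\log N$ on $\Gamma$. Hence $\int_\Gamma|\ell|\le CN^{-1/10}\log N$.

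Define
\[
y_j=\sum_{i=0}^{M-1}\sin^2\Big(\frac{\pi(i+1)}{M+1}\Big)\,\hat\ell(n_0+i)\,\omega_j^i .
\]
Summation by parts gives $|y_j|\le C\int_\T M(1+M|w-\omega_j|)^{-2}|\ell(w)|\,dm_\T$. Let $\cJ$ be the set of $j$ for which $\omega_j$ lies in the middle half of an arc of $\Gamma$, so that $\eta M/3\le|\cJ|\le M/2$. Since $L/M\le CN^{-1/10}$,
\[
\sum_j|y_j|\le CM\log N,\qquad\sum_{j\in\cJ}|y_j|\le CMN^{-1/10}\log N .
\]
The $\ell^1$ ball of radius $r$ in $\C^k$ has volume at most $(Cr/k)^{2k}$. So $y$ lies in a set, depending only on $F$, of volume at most $(CN^{-\eta/30}\log N)^{2M}$.

On the other hand, $\log(1+G/F)=G/F+O(w^{2n_0})$. So $2\hat\ell(n)$ is the $n$th Taylor coefficient of $G/F$ for $n_0\le n<n_0+M$. These coefficients depend linearly on those of $G$, through a triangular matrix with diagonal entries $1/a_0$. The product of the factors $\sin^2$ is at least $C^{-M}$. Thus $y$ agrees with a Gaussian vector whose density is at most $(CA/a)^{2M}$. This vector lies in the set above with probability at most $(CN^{-\eta/60}\log N)^{2M}\le e^{-M}$. This proves (\ref{escape}).

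Now let $\Phi_1\in W^{1,2}(\gamma)$ be a unit vector that vanishes off $\cS'$. By (\ref{escape}) and Schur's test, $\langle\hat\Phi_1,e^{a^2\Delta_v/4}\hat\Phi_1\rangle\le2e^{-M}$. Jensen's inequality gives $\frac14a^2\int|\nabla_v\hat\Phi_1|^2\ge M-1$.

We apply this to a multiple of $\chi\Phi$, where $\chi$ is a product of piecewise linear cutoffs in $|a_0|$, $\min_\T|F|$ and $m_*(F)$. We choose $\chi$ to vanish on $\cS\setminus\cS'$ and to equal $1$ when $|a_0|\le A$, $\min_\T|F|\ge d$ and $m_*(F)\ge D$. Then
\[
|\nabla\chi|^2\le C\big(1+\sigma^2D^{-2}+\sigma^2d^{-2}\one_{\{\min_\T|F|\le d\}}\big),
\]
so (\ref{small}) gives $\cE(\chi\Phi)\le C(\cE(\Phi)+\Lambda\|\Phi\|^2)$. By (\ref{flat}),
\[
\|\chi\Phi\|^2\le\frac{Ca^2\Lambda}{M\sigma^2}\big(\cE(\Phi)/\Lambda+\|\Phi\|^2\big).
\]
The fraction is at most $CN^{-\eta/30}\log^6N$, and $\chi=1$ whenever (i) and (ii) hold but (iii) fails.
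\end{proof}

\begin{proof}[Proof of Lemma \ref{windows}]
The first statement is Lemma \ref{hardy} with $\Phi=\Psi$.

Start the unconditioned process from a good function. By Lemma \ref{growth}, its drift over one window is negligible on $|w|\le1+2/N$. The expected supremum of the noise there is at most $C\sigma\sqrt{s\log N}=o(d)$. So (\ref{calm}) fails with probability $o(1)$, uniformly in the starting point. Define
\[
\mathsf K\Phi(F)=\E\big[\Phi(F_s);\ F_t\in\cS\ \forall t\in I_0,\ \cA_0\text{ fails}\mid F_0=F\big].
\]
By the Cauchy--Schwarz inequality, $\|\one_{\rm good}\mathsf K\|=o(1)$.

Let $b=\lceil\log^4N\rceil$, so that $1\le\Lambda bs\le2$. Since $\cE(e^{-tH}\Phi)\le\|\Phi\|^2/t$, Lemma \ref{hardy} gives $\|\one_{\rm not\ good}\,e^{-bsH}\|=o(1)$. Taking adjoints, we conclude that $\|e^{-bsH}\mathsf K\|=o(1)$. By (\ref{density}), the probability that $\cA_k$ fails in every $(b+1)$th window, $j$ times in a row, equals
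\[
e^{\lambda j(b+1)s}\big\langle\Psi,(e^{-bsH}\mathsf K)^j\Psi\big\rangle\le2^{-j}.
\]
Take $j=\lfloor N^2/(b+1)\rfloor$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} B. Berndtsson, Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions, {\it Math. Ann.} 312 (1998).

\bibitem{BEF} J. Bricmont, A. El Mellouki and J. Fr\"ohlich, Random surfaces in statistical mechanics: roughening, rounding, wetting, \dots, {\it J. Stat. Phys.} 42 (1986).

\bibitem{CE} D. Cordero-Erausquin, On Berndtsson's generalization of Pr\'ekopa's theorem, {\it Math. Z.} 249 (2005).

\bibitem{Du} Y.-H. Du, Hole phenomenon of Gaussian analytic functions with power-exponential weights, arXiv:2602.24193.

\bibitem{GN} S. Ghosh and A. Nishry, Gaussian complex zeros on the hole event: the emergence of a forbidden region, {\it Comm. Pure Appl. Math.} 72 (2019).

\bibitem{Gr} L. Gross, Existence and uniqueness of physical ground states, {\it J. Funct. Anal.} 10 (1972).

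\bibitem{HS} B. Helffer and J. Sj\"ostrand, On the correlation for Kac-like models in the convex case, {\it J. Stat. Phys.} 74 (1994).

\bibitem{Hor} L. H\"ormander, $L^2$ estimates and existence theorems for the $\db$ operator, {\it Acta Math.} 113 (1965).

\bibitem{Hough} J. B. Hough, Large deviations for the zero set of an analytic function with diffusing coefficients, arXiv:math/0510237.

\bibitem{JLM} B. Jancovici, J. L. Lebowitz and G. Manificat, Large charge fluctuations in classical Coulomb systems, {\it J. Stat. Phys.} 72 (1993).

\bibitem{Kl} M. Klimek, {\it Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{Ni} A. Nishry, Asymptotics of the hole probability for zeros of random entire functions, {\it Int. Math. Res. Not.} (2010).

\bibitem{NW} A. Nishry and A. Wennman, The forbidden region for random zeros: appearance of quadrature domains, arXiv:2009.08774.

\bibitem{PV} Y. Peres and B. Vir\'ag, Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process, {\it Acta Math.} 194 (2005).

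\bibitem{ST} M. Sodin and B. Tsirelson, Random complex zeroes, III. Decay of the hole probability, {\it Israel J. Math.} 147 (2005).

\bibitem{St} E. J. Straube, {\it Lectures on the $L^2$-Sobolev Theory of the $\db$-Neumann Problem}, European Mathematical Society, 2010.

\bibitem{SV} T. Strohmer and R. Vershynin, A randomized Kaczmarz algorithm with exponential convergence, {\it J. Fourier Anal. Appl.} 15 (2009).

\end{thebibliography}

\end{document}
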